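\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Omitted hypersurfaces]{Invariant and omitted hypersurfaces of endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^n$ satisfying an explicit genericity condition, and $V$ an arbitrary prime divisor. We show that either $f^{-1}(V)=V$, or all entire curves in the complement of $f^{-m}(V)$ are algebraically degenerate for large $m$. In the second case a second main theorem with truncation level one holds as well. Both follow from a degeneracy theorem for the pullback of an arbitrary algebraic differential equation by a high iterate of $f$.
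\end{abstract}

\subjclass[2020]{32H30, 32H50, 32Q45, 37F80, 12H05}
\keywords{endomorphism, invariant hypersurface, entire curve, Green--Griffiths--Lang conjecture}

\maketitle

\section{Introduction}

Throughout, $X=\PP^n$ is the complex projective space of dimension $n\ge2$, $H$ is a hyperplane, and $f:X\to X$ is an endomorphism with $f^*H\sim qH$, $q\ge2$. The aim of this paper is to prove Theorems \ref{ThA} and \ref{ThB}. See \cite{NW} for the characteristic function $T(r,\varphi)$ of an entire curve $\varphi:\C\to X$, and for the counting function $N^{(1)}(r,\varphi,V)$, which ignores multiplicities.

The hypothesis on $f$ is as follows. Let $\Delta$ be either zero or a hyperplane with $f^{-1}(\Delta)=\Delta$, and write the ramification divisor as $R_f=(q-1)\Delta+R$. We say that $f$ satisfies Hyp(A) if:
\begin{itemize}
\item[(A1)] no proper subvariety other than $\Delta$ is $f^{-1}$-periodic;
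\item[(A2)] the divisor $\sum_{i=0}^{m}(f^i)^*R$ is reduced for every $m$; and
\item[(A3)] for every proper subvariety $S$ there is a closed set of codimension $\ge2$ which, for all large $i$, contains every irreducible component of $f^{-i}(S)$ lying in $R$.
\end{itemize}
For all $n$ and $q$, this holds for the maps over $\overline\Q$ in a dense Zariski-open subset of the moduli space, apart from a set of bounded height. It also holds for explicit polynomial maps (cf.~Examples \ref{ex1} and \ref{ex2}).

\begin{theorem}\label{ThA}
Assume $Hyp(A)$. Let $V\subset X$ be any prime divisor with $f^{-1}(V)\ne V$. Then there are positive constants $m_0,d,c$ such that for all $m\ge m_0$:
\begin{itemize}
\item[(1)] Every entire curve in $X\setminus f^{-m}(V)$ lies in a hypersurface of degree $\le dq^m$.
\item[(2)] Every Zariski-dense entire curve $\varphi$ in $X$ satisfies
$$N^{(1)}(r,\varphi,f^{-m}(V))\ \ge\ c\,q^m\,T(r,\varphi)$$
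for all $r$ outside a set of finite measure.
\end{itemize}
\end{theorem}

Nothing is assumed about the degree or the singularities of $V$, or about its position relative to the critical orbits. The order $q^m$ in (2) is optimal, by the first main theorem.

D.-Q. Zhang \cite{Zh} showed that $f^{-1}$-stable prime divisors are rationally chain connected and at most $n+1$ in number. They are now known to be hyperplanes (\cite{LM}, \cite{MY}). In dimension one, the role of the $f^{-1}$-periodic points comes from Picard's theorem: they are the only points whose iterated preimages can be omitted by meromorphic functions. Theorem \ref{ThA} gives this characterization in all dimensions.

\begin{corollary}\label{CorA}
Assume $Hyp(A)$. A prime divisor $V$ satisfies $f^{-1}(V)=V$ if and only if $X\setminus f^{-m}(V)$ contains a Zariski-dense entire curve for every $m$.
\end{corollary}

For $V$ as in Theorem \ref{ThA} and $m\gg0$, the variety $X\setminus f^{-m}(V)$ is of log general type. So (1) is a case of the logarithmic Green--Griffiths conjecture. By Demailly's theorem \cite{De1}, entire curves in such a variety satisfy one algebraic differential equation. The difficulty is to pass from this equation, whose singularities are unknown, to an algebraic relation. The next result does so for every equation. An entire curve is {\it transcendental} if it is not given by rational functions.

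\begin{theorem}\label{ThB}
Assume $Hyp(A)$. Let $P(z,z',\dots,z^{(l)})$ be a nonzero polynomial in the affine coordinates $z=(z_1,\dots,z_n)$ and their derivatives. Then there are $m$ and $d$ with the following property: if $\varphi$ is a transcendental entire curve and $f^m\circ\varphi$ solves $P=0$, then $\varphi$ lies in a hypersurface of degree $\le d$.
\end{theorem}

In particular, if a Zariski-dense entire curve lifts through every iterate of $f$, then its $n$ coordinates and all their derivatives are algebraically independent. Compare Ritt's theorem \cite{Ri} on Poincar\'e functions in one variable.

\begin{setup}
{\bf Main ingredients of the proofs.}
Cutting down a differential system by further jet differentials is the strategy of Green--Griffiths \cite{GG} and Demailly \cite{De2}. We use it without Morse inequalities on the singular system. If Theorem \ref{ThB} fails, Siu's bigness criterion yields complete intersection curves in the jet spaces along which derivatives have almost no poles. Their limit is a measure on valuations, in the sense of \cite{BDHS}. A genus bound shows that the conditions which the iterates impose on a solution have total weight at most $n-\deg\Delta$. On the other hand, almost every passage through $R$ imposes one condition, and these passages have total weight $n+1-\deg\Delta$.

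The singularities are handled by a finiteness statement (Proposition \ref{germ}), whose proof adapts Hironaka's treatment \cite{Hi} of Thom's condition $a_f$. We also use the equidistribution theorem of Dinh--Sibony \cite{DS1}, the Diskant inequality of \cite{BFJ}, and Jouanolou's theorem in the form given in \cite{CMS}.
\end{setup}

\begin{remark}
(1) Algebraic degeneracy in the complement of a hypersurface is known when it has enough components (cf.~\cite{NW}), and when it is general of large degree \cite{BD}. The hypersurfaces $f^{-m}(V)$ need not be reducible, may be badly singular, and depend on a number of parameters independent of $m$. For $n=2$, degeneracy and a second main theorem for all pairs of log general type have recently been announced in \cite{S1}, \cite{S2}; the interest of Theorem \ref{ThA} is thus in $n\ge3$. For the hyperbolicity of complements of critical orbits, see \cite{FS} and \cite{SZ}.

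(2) The arithmetic counterpart of Theorem \ref{ThA}(1) concerns integral points in orbits. It is Silverman's theorem \cite{Si} for $n=1$, and was studied in higher dimensions under Vojta's conjecture by Yasufuku \cite{Ya}.

(3) Hyp(A) excludes some maps, for instance the postcritically finite ones. Our constants are not effective, and the hypersurface in Theorem \ref{ThA}(1) may depend on the curve.
\end{remark}

\begin{question}
Does Theorem \ref{ThA}(1) hold for every $f$ and every prime divisor $V$ which is not $f^{-1}$-periodic?
\end{question}

In the examples $f$ is defined over $\overline\Q$, and $\hat h$ is its canonical height. It is then enough to check (A3) for $S$ defined over $\overline\Q$. Indeed, if a component of $f^{-i}(S)$ lies in $R$, then so does its $\overline\Q$-Zariski closure, which is a component of the preimage of the $\overline\Q$-Zariski closure of $S$.

\begin{example}\label{ex1}
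Take $\Delta=0$. On a dense Zariski-open set of maps, some iterate $f^m$ has all local degrees $<q^m$ (\cite[Lemma 5.4.5]{DS2}); this gives (A1). For general $f$ the divisor $R$ is normal, hence prime, because the universal critical locus is a bundle over $X$ with normal fibres.

Suppose that $R$ is prime and $\hat h(R)>0$. By S.-W. Zhang's inequality \cite{Zs}, the points of $R$ of sufficiently small height lie in a proper closed subset $\Xi$ of $R$. For some $C$, points of height $\le C$ are dense in $S$. So points of height $\le Cq^{-i}$ are dense in $f^{-i}(S)$, and (A3) holds with this $\Xi$. If (A2) failed, $R$ would be periodic, contrary to (A3). Finally, by Gauthier--Taflin--Vigny \cite{GTV}, $\hat h(R)$ is comparable with an ample height on a dense Zariski-open subset of the moduli space.
\end{example}

\begin{example}\label{ex2}
Let $F:\C^n\to\C^n$ be a homogeneous lift, over $\overline\Q$, of an endomorphism $g$ of $\PP^{n-1}$ satisfying (A1) and (A2) with $\Delta=0$. For $n=2$ one may take $g(z)=\frac{\sqrt{-1}}2(z+z^{-1})$. Let $a\in\overline\Q{}^n\setminus\{0\}$, with $[a]$ outside the branch locus of $g$. Put $f=F+\lambda a$ for a large integer $\lambda$, and let $\Delta$ be the hyperplane at infinity. Then $R$ is the cone over $R_g$, and (A2) follows by restricting to $\Delta$.

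If $x$ has bounded orbit, then $|F(x)+\lambda a|=O(\lambda^{1/q})$, so $[F(x)]$ is near $[a]$ and $x\notin R$. Hence no point of $\C^n$ is $f^{-1}$-periodic, and (A1) follows by intersecting with $\Delta$. Also the Green function of $f$, and therefore $\hat h$, has a positive lower bound on $R\setminus\Delta$. So (A3) holds with the closed set $R\cap\Delta$.
\end{example}

\section{Proofs of Theorems \ref{ThA} and \ref{ThB}}

Put $s=\deg\Delta\in\{0,1\}$. When $s=1$, we choose coordinates in which $\Delta$ is a coordinate hyperplane. After fixing the notation, we prove Propositions \ref{measure}, \ref{gcd} and \ref{germ}, then Theorem \ref{ThB}, and last Theorem \ref{ThA}.

\begin{lemma}\label{mult}
If $G$ is an effective divisor not containing $\Delta$ $($any effective divisor, when $s=0)$, then $\max_x\mult_x(f^i)^*G=o(q^i)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{DS1}, there is a proper $f^{-1}$-stable closed set such that $q^{-i}(f^i)^*[G]$ converges to a multiple of the Green current whenever $G$ contains none of its components. By (A1) this applies to our $G$. The Green current has continuous potentials, and Lelong numbers are upper semicontinuous jointly in the point and the current.
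\end{proof}

\begin{setup}\label{set}
From here until the end of the proof of Theorem \ref{ThB}, we suppose that it fails for $P$. For each $\nu$, choose a transcendental entire curve $\varphi_\nu$, lying in no hypersurface of degree $\le\nu q^\nu$, such that $f^\nu\circ\varphi_\nu$ solves $P=0$. Fix a non-principal ultrafilter on the positive integers. The symbol $\lim$, and the words `almost all' for integers, refer to it.

The ultrapower of the field of meromorphic functions on $\C$ is a differential field; write $\partial g=g'$. The sequences $(f^{\nu-m}\circ\varphi_\nu)_\nu$ define points $x_m$ of $X$ over this field, with
$$f(x_{m+1})=x_m,\qquad P(x_0,x_0',\dots)=0 .$$
No $x_m$ lies in a hypersurface defined over the field of constants.

Let $k\subset\C$ be a countable algebraically closed field of definition of $f$, $\Delta$ and $P$. Varieties are now taken over $k$. Put
$$F_{m,l}=k(x_m,x_m',\dots,x_m^{(l)})=F_{0,l}(x_m),\qquad F_m=\bigcup_lF_{m,l},\qquad F=\bigcup_mF_m .$$
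The transcendence degree $N_l$ of $F_{m,l}$ does not depend on $m$. The differences $N_l-N_{l-1}$ decrease to a constant $p$, and $P\neq0$ gives
$$p\le n-1 .$$
Differentiating the relations, we find $l_0\ge1$ such that for $l>l_0$ the vector $x_0^{(l)}$ is a generic point, over $F_{0,l-1}$, of an affine space of dimension $p$. Its direction $W\subset T_{x_0}X$ is independent of $l$. The same holds for each $x_m$, whose tangent space we identify with $T_{x_0}X$ by $df^m$. So $d_m=[F_{m,l}:F_{0,l}]$ is independent of $l\ge l_0$.

The derivation $\partial$ acts on K\"ahler differentials by $\partial\,dg=dg'$. For a covector $\omega$ at $x_0$ and $l>l_0$, the class of $\partial^l\omega$ modulo differentials of functions of order $<l$ is identified with $\omega_{|W}$.

By a {\it divisor of $F$} we mean a Cartier divisor on a projective model of some $F_{m,l}$, taken up to pullback. For a real valuation $w$ of $F/k$, let $w(D)$ be the value of a local equation of $D$ at the centre of $w$, and $|g|=e^{-w(g)}$. Put $H_m=x_m^*H$, so that $H_0\sim q^mH_m$.

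Let $\Lambda_{m,l}\ge0$ be the divisor of poles of the $l$-jet of $x_m$. Precisely, take coordinates $z_i$ on a standard chart containing the centre of $x_m$, and give $z_i^{(a)}$ the weight $a$. Then $-w(\Lambda_{m,l})$ is the least value of a monomial of weight $\le l$ in the $z_i^{(a)}$, $a\ge1$, the monomial $1$ included. The chain rule and the formula for the derivatives of an inverse map give
\begin{equation}\label{eq1}
\Lambda_{j,l}\le\Lambda_{m,l}\le\Lambda_{0,l}+2l\,x_m^*R_{f^m}\qquad(j\le m).
\end{equation}

The divisor $M_{m,l}=\Lambda_{m,l}+2lH_m$ increases with $l$ and moves in a free linear system. This system is spanned by the products of degree $2l$ of the homogeneous coordinates $X_\alpha$ and the expressions $X_\alpha^{2a}\,\partial^a(X_\beta/X_\alpha)$, the latter having degree $2a$. It defines a birational morphism. For $l>l_0$, it restricts to the system of all hyperplanes on the affine space above.
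\end{setup}

\begin{lemma}\label{notbig}
$\Lambda_{m,l}$ is not big on a model of $F_{m,l}$.
\end{lemma}

\begin{proof}
Otherwise $a\Lambda_{m,l}\sim H_m+G$, with $a>0$ and $G\ge0$, on a smooth projective model $Y$. For almost all $\nu$, the $l$-jet of $\psi=f^{\nu-m}\circ\varphi_\nu$ defines an entire curve in $Y$ not contained in $G$. This curve does not meet $\Lambda_{m,l}$, since $\psi$ is holomorphic. By the lemma on the logarithmic derivative, its proximity function to $\Lambda_{m,l}$ is $O(\log(rT(r,\psi)))$ outside a set of finite measure. Hence $T(r,\psi)=O(\log r)$, whereas $\psi$ is transcendental.
\end{proof}

\begin{proposition}\label{measure}
After increasing $l_0$, there is a measure $\mu$ on the real valuations of $F/k$ such that, writing $\deg_\mu D=\int w(D)\,d\mu(w)$, we have:
\begin{itemize}
\item[(1)] $w(D)$ is integrable for every divisor $D$ of $F$; principal divisors have degree zero; and $h_j:=\deg_\mu H_j=q^{-j}h_0>0$.
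\item[(2)] For almost every $w$, all $w(\Lambda_{j,l})$ vanish.
\item[(3)] There is a constant $C$ with $\deg_\mu K_Y\le C$ for all $j$, all $l\ge l_0$ and all smooth projective models $Y$ of $F_{j,l}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $l\ge l_0$ put $a_l(i)=\lim_m d_m^{-1}\,H_0^i\cdot M_{m,l}^{N_l-i}$. These numbers are finite, since \eqref{eq1} bounds $M_{m,l}$ by $\Lambda_{0,l}+2l(n+1)H_0$ in the pseudo-effective order. We have $a_l(n)>0$, since $M_{m,l}+2lH_0$ dominates the big class $M_{0,l}$ and $H_0^{n+1}=0$.

If $a_l(0)>0$, then Siu's criterion \cite[Theorem 2.2.15]{La} makes $M_{m,l}-\varepsilon H_0$ big for a fixed $\varepsilon>0$ and almost all $m$. This contradicts Lemma \ref{notbig}. So the least $e$ such that $a_l(e)>0$ for some $l\ge l_0$ satisfies $1\le e\le n$. Increase $l_0$ so that $a_{l_0}(e)>0$, and put
$$N=N_{l_0}.$$

On a smooth model of $F_{m,l}$, intersect general members of the free systems above: $e-1$ of class $H_0$, $N-e$ of class $M_{m,l_0}$, and $p$ of class $M_{m,i}$ for each $l_0<i\le l$. We get a smooth, possibly disconnected, curve $C_{m,l}$. Since $p$ general hyperplanes of an affine $p$-space meet in one point, $C_{m,l}$ maps birationally onto $C_{m,l_0}$. So
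$$\beta(D)=\lim_m d_m^{-1}\,D\cdot C_{m,l}\qquad(l\gg0)$$
is a well-defined finite functional on divisors of $F$. It is nonnegative on effective divisors and zero on principal ones. We have $\beta(H_0)=a_{l_0}(e)>0$, and $0\le\beta(\Lambda_{j,l})\le a_l(e-1)=0$ for $l\ge l_0$.

Applying $\beta$ to the hyperplane classes of the points of $\PP^r(F)$, $r\ge1$, defines a global height on $F$. By \cite[Theorem 1.2, Corollary 1.3]{BDHS}, a global height on a countable field is given by a measure on its absolute values. Almost all of them are trivial on $k$, because the elements of $k$ have height zero. This proves (1) and (2), with $\deg_\mu=\beta$.

For (3), the ramification and adjunction formulas give $K_Y\cdot C_{m,l}\le\deg K_\Gamma$ for $m\ge j$, where $\Gamma=C_{m,l_0}$. It remains to show that $\deg K_\Gamma=O(d_m)$.

Map the model of $F_{m,l_0}$ to $\Pi=\PP^n\times\PP^b$ by $H_m$ and $M_{m,l_0}$; here $b$ does not depend on $m$. Generically, the image is cut out as a scheme by fixed relations among the coordinates, together with the relations of $F_{0,l_0}$ pulled back by $f^m$. These equations have bidegree $(O(q^m),O(1))$. Thus $\Gamma$ maps birationally onto a curve in $\Pi$ which lies on $\dim\Pi-1$ hypersurfaces $D_i$ of such bidegrees, with independent differentials at its generic points.

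The Poincar\'e residue is a rational section of $K_\Gamma-(K_\Pi+\sum D_i)_{|\Gamma}$. Locally it is $dz/J$, where $z$ is one of the local coordinates of $\Pi$ and $J$ is the Jacobian minor of the $D_i$ in the other coordinates. On a branch of multiplicity $a$, choose $z$ of order $a$. If $J$ is a unit, then $a=1$; if not, $J$ has order $\ge a$. So the section has no zeros, and
$$\deg K_\Gamma\le\sum D_i\cdot\Gamma=O\big((H_0+M_{m,l_0})\cdot\Gamma\big)=O(d_m).\qedhere$$
\end{proof}

\begin{setup}\label{taylor}
Let $w$ be as in Proposition \ref{measure}(2), and $K$ the completion of $F$ at $w$. For $g\in F$ put
$$g(\tau)=\sum_{i\ge0}g^{(i)}\tau^i/i!\ \in K[[\tau]] .$$
The local coordinates $z_i$ of each $x_j$ give series with coefficients of absolute value $\le1$. Thus $x_j(\tau)$ is an analytic map on the disc $|\tau|<1$.

This map avoids $\Delta$, even over extensions of $K$: since $x_j(\tau)=f^a(x_{j+a}(\tau))$, an intersection would have multiplicity $\ge q^a$ for all $a$. So if $z_1=0$ defines $\Delta$, then all derivatives of $\log z_1$ of positive order have absolute value $\le1$. By the {\it logarithmic coordinates} of $x_j$ we mean the $z_i$, with $z_1$ replaced by the symbol $\log z_1$ when it defines $\Delta$. Only their differentials and their derivatives of positive order will be used.
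\end{setup}

The next lemma measures how far the linearized equations can be solved on the disc.

\begin{lemma}\label{growth}
There are functions $\gamma_j\ge0$ with
$$\int\gamma_j\,d\mu\le(n-s)h_j$$
such that the following holds for almost every $w$. There are logarithmic coordinates $y_1,\dots,y_p$ of $x_j$ whose differentials form a basis of $W^*$, and every $k$-derivation $\delta:F\to K$ which kills all but finitely many $y_b^{(i)}$ satisfies
$$|\delta g|\le C_\delta\,e^{l\gamma_j(w)}\max(1,|g|)\qquad(g\in F_{m,l}),$$
with $C_\delta$ independent of $g$, $m$ and $l$.
\end{lemma}

\begin{proof}
Fix coordinates $v_1,\dots,v_p$ of $x_0$ whose differentials form a basis of $W^*$, and a nonzero $N$-form $\eta$ of $F_{0,l_0}$. For $l\ge l_0$ put $\eta_l=\eta\wedge\bigwedge_{l_0<i\le l}\bigwedge_b dv_b^{(i)}$ and
$$e_l(w)=\sup w\big(\eta_l/(dg_1\wedge\dots\wedge dg_{N_l})\big).$$
The supremum is over transcendence bases $(g_i)$ of $\bigcup_mF_{m,l}$ with $|g_i|\le1$. It equals the supremum of $w(\operatorname{div}_Y\eta_l)$ over the countable directed family of smooth projective models $Y$ of the fields $F_{m,l}$. By monotone convergence and Proposition \ref{measure}(3), $e_l$ is integrable and $\int e_l\,d\mu\le C$.

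Let $\sigma_j(w)$ be the maximum of
$$w\big((dv_1\wedge\dots\wedge dv_p)_{|W}\,/\,(dy_1\wedge\dots\wedge dy_p)_{|W}\big)$$
over all choices of $p$ logarithmic coordinates $y_b$ of $x_j$. Take $y_b$ attaining it. The function $\sigma_j$ increases with $j$, since $f$ pulls back logarithmic forms to logarithmic forms. Put $\sigma=\sup_j\sigma_j$.

The sheaf $\Omega_X^p(\log\Delta)\otimes\OO(p+1-s)$ is globally generated. Applying the product formula to a section which does not vanish on $W$, we get
$$\int\sigma_j\,d\mu\ge-(p+1-s)h_j\ge-(n-s)h_j .$$
Hence $\int\sigma\,d\mu\ge0$.

Adjoining the $y_b^{(l+1)}$ to a transcendence basis shows that $e_{l+1}\ge e_l+\sigma_j$ for all $j$. So $e_l-l\sigma$ increases with $l$. Together with $\int e_l\,d\mu\le C$, this forces $\int\sigma\,d\mu=0$, and then $e_l\le l\sigma+O(1)$ at almost every $w$. Put $\gamma_j=\sigma-\sigma_j$. It satisfies the integral bound.

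Take a transcendence basis of $F_{0,l_0}$ consisting of elements of absolute value $\le1$, and add the $y_b^{(i)}$ with $l_0<i\le l$. Let $\eta_l'$ be the wedge product of their differentials. Then $w(\eta_l/\eta_l')=l\sigma_j+O(1)$. By Cramer's rule, if $g\in F_{m,l}$ and $|g|\le1$, the partial derivatives of $g$ in this basis have value at least
$$w(\eta_l/\eta_l')-e_l\ge-l\gamma_j-O(1).$$
This proves the estimate when $|g|\le1$. Otherwise fix $\pi\in F$ with $0<|\pi|<1$, and apply this case to $g\pi^a$, where $a$ is least with $|g\pi^a|\le1$.
\end{proof}

We next show that, at suitable levels, the discs meet a given divisor almost transversally and away from a given set of codimension two.

\begin{proposition}\label{gcd}
Let $D\subset X$ be a divisor as in Lemma $\ref{mult}$, with all $(f^i)^*D$ reduced. Let $\Xi\subset X$ be closed of codimension $\ge2$, with ideal $I$. Let $u$ be a local equation of $D$, and put
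$$\varepsilon_j(w)=\min\{\,w(u(x_j)),\ w(u(x_j)')+w(I(x_j))\,\}.$$
Then $\liminf_{j\to\infty}q^j\int\varepsilon_j\,d\mu=0$.
\end{proposition}

\begin{proof}
Suppose that $q^j\int\varepsilon_j\,d\mu\ge c>0$ for all large $j$. In the projective completion of the tangent bundle $T_X$, let $Z$ be the smallest closed set containing $(x_j,x_j')$ for almost all $j$. It is irreducible and dominates $X$. Put $r=\dim Z$.

A Cartier divisor $G$ on a model of $Z$ pulls back by $(x_j,x_j')$ to a divisor $G_j$ of $F$, for almost all $j$. Put $\beta'(G)=\lim_jq^j\deg_\mu G_j$. This is nonnegative on effective divisors and zero on principal ones. It is finite, because it is finite on $H$ and, by Proposition \ref{measure}(2), zero on the divisor at infinity.

Put $u_i=u\circ f^i$, and view $du_i$ as a fibrewise linear form. Let $E_i$ be the Cartier divisor, on a model of $Z$, defined by the ideal $\mathfrak a_i=(u_i)+du_i\cdot(f^i)^*I$. Our assumption gives $\beta'(E_i)\ge cq^i$. There is an ample $B$ on $Z$, independent of $i$, such that $\mathfrak a_i\otimes\OO(q^iB)$ is globally generated. So $B_i=B-q^{-i}E_i$ is nef.

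We claim that on a fixed smooth model $Y\to Z$, only finitely many prime divisors $E$ have $\ord_E\mathfrak a_i>0$ for some $i$. Such an $E$ does not dominate $X$, and only finitely many prime divisors of $Y$ have image of codimension $\ge2$ in $X$. So suppose that infinitely many such $E$ map onto divisors $G\subset X$. At the generic point of $G$, the function $u_i$ is a reduced equation and $(f^i)^*I$ is trivial. Hence the tangent vectors parametrized by $E$ are tangent to $G$.

Let $X'$ be a smooth projective model of the algebraic closure of $k(X)$ in $k(Z)$. Over a dense open subset of $X'$, the fibres of $Z$ are irreducible and span a nonzero subbundle $\mathcal D\subset T_{X'}$. By the above, $\mathcal D$ is tangent to infinitely many prime divisors. Jouanolou's theorem for Pfaff systems \cite{CMS} says that such a distribution has a nonconstant rational first integral $g$. Then $g$ has derivative zero at $x_j$ for almost all $j$. The minimal equation of $g$ over $k(X)$ now puts $x_j$ in a hypersurface defined over the constants. This contradicts \ref{set} and proves the claim.

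For each fixed $E$, Izumi's inequality and Lemma \ref{mult} give $\ord_E\mathfrak a_i\le\ord_Eu_i=o(q^i)$. So the pushforward of $q^{-i}E_i$ to $Y$ tends to zero. Therefore $B_i\cdot\Gamma\to B\cdot\Gamma$ for every fixed product $\Gamma$ of $r-1$ Cartier classes on models of $Z$.

Given an integer $a$, we can thus choose $i_1,\dots,i_a$ successively so that every product of $r$ of the $B_{i_b}$ with distinct indices is $\ge B^r-1/a$. Their average $A$ is nef, $B-A$ is effective, and $A^r\to B^r$ as $a\to\infty$. Let $\lambda$ be the largest number with $A-\lambda B$ pseudo-effective. The Diskant inequality \cite[Theorem F]{BFJ} reads
$$\big((A^{r-1}B)^{\frac1{r-1}}-\lambda(B^r)^{\frac1{r-1}}\big)^r\le(A^{r-1}B)^{\frac r{r-1}}-A^r(B^r)^{\frac1{r-1}} .$$
Since $A^r\le A^{r-1}B\le B^r$, it gives $\lambda\to1$. But $c\le\beta'(B-A)\le(1-\lambda)\beta'(B)$, a contradiction.
\end{proof}

\begin{setup}\label{free}
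Let $K\supset k$ be any field, and $O=K[[t]]$. Consider a $k$-embedding $F_m\to K((t))$ under which $\partial$ becomes $d/dt$. Put $\Omega=\Omega_{F_m/k}\otimes K((t))$. We call the embedding a {\it free germ} if:
\begin{itemize}
\item[(a)] Some $u\in k(x_m)$ has order one in $t$.
\item[(b)] $\Omega$ has a basis consisting of elements $\alpha_1,\dots,\alpha_\rho$, with $\rho\le N$, and elements $\partial^i\omega_b$ $(i\ge0,\ 1\le b\le p)$, such that $\partial\alpha_a\in\sum O\omega_b$. We put $Z=\sum O\alpha_a$ and $L=Z+\sum O\omega_b$.
\item[(c)] $dg\in L$ for all $g\in k(x_m)\cap O$, and $L/Z$ is generated by the differentials of local coordinates of $X$ at the point $x_m|_{t=0}$.
\end{itemize}
The {\it centre} of the germ is the $k$-Zariski closure $S\subset X$ of $\xi=x_0|_{t=0}$. The germ is {\it special} in either of two cases:
\begin{itemize}
\item[(i)] $S$ has codimension $\ge2$;
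\item[(ii)] $S$ is a divisor, its local equation has order $\ge2$ in $t$, and $L/Z$ is generated by the differentials of local coordinates at $\xi$.
\end{itemize}
\end{setup}

It is essential that the next statement is uniform in $m$.

\begin{proposition}\label{germ}
Only finitely many subvarieties of $X$ are centres of special free germs.
\end{proposition}

\begin{proof}
{\it Step 1. A time parameter.} There is $\lambda\in k^\times$ such that $g'=\lambda g$ has no nonzero solution algebraic over $F_0$. Indeed, solutions for $\Q$-independent values of $\lambda$ are algebraically independent over $k$, so their forms $d\log g$ are linearly independent. These forms are killed by $\partial$. They therefore stay independent modulo the span of all $dv_b^{(i)}$ (with $v_b$ as in the proof of Lemma \ref{growth}), and that span has finite codimension.

For any germ, $T=(e^{\lambda t}-1)/\lambda$ is then transcendental over $F_0$, and $T'=1+\lambda T$. So the field $F_0(T)$, with the derivation $\theta=T\partial$, does not depend on the germ. Note that $\theta O\subset tO$, and $\theta g/g\equiv\ord g$ modulo $t$ for $g\neq0$.

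\smallskip
{\it Step 2. A relation of bounded order.} Fix a free germ with centre $S\ne X$. Write $x$ for the coordinates of $x_0$ in a chart containing $\xi$. By (a) and (c),
\begin{equation}\label{eq2}
d\log g\in(\ord g)\,d\log u+L\qquad(0\ne g\in k(x_m)).
\end{equation}

Let $b\ne0$ be a polynomial in $x$ vanishing on $S$. Then $L/Z$ is generated by the $dx_a$ and $u\,d\log b$. To see this, let $z$ be a local coordinate at $x_m|_{t=0}$. Its value is algebraic over $k(\xi)$. So some polynomial $G(x,z)$ vanishes at $t=0$ while $\partial G/\partial z$ does not. By \eqref{eq2}, $dG\in O\,du+tL$ and $du\in O\,u\,d\log b+tL$. Now use (c) and Nakayama's lemma.

Choose a basis $\eta_1,\dots,\eta_p$ of $L/Z$ among these generators. We assert that for every $\omega\in t^eL$ with $e\ge1$ there is a relation
\begin{equation}\label{eq3}
\sum_{i=0}^Nc_i\,\theta^i\omega=\sum_{i=0}^N\sum_{a=1}^pc_{ia}\,\theta^i\eta_a,\qquad c_i\in O,\quad c_0\in O^\times,\quad c_{ia}\in t^eO .
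\end{equation}

The $\alpha_a$ and the $\theta^i\eta_a$ form a basis of $\Omega$. Let $\overline\Omega$ be the quotient of $\Omega$ by the span of the $\theta^i\eta_a$. The image of $L$ in $\overline\Omega$ is a $\partial$-stable lattice of rank $\rho$, so it has a horizontal basis. The coordinates of $\omega$ in this basis lie in $t^eO$. Their $K$-span has a basis $g_1,\dots,g_r$, with $r\le N$, of distinct orders $e_1,\dots,e_r\ge e$.

The operator $\theta-\theta g_1/g_1$ kills $g_1$ and preserves the orders of the other $g_i$. Repeating this, we get $Q\in O[\theta]$ of order $r$ which kills all $g_i$, with $Q\equiv\prod(\theta-e_i)$ modulo $t$. Its constant term is a unit. Now $Q\omega$ lies in $t^e(Z+\sum_{i\le r,\,a}O\theta^i\eta_a)$ and vanishes in $\overline\Omega$. This is \eqref{eq3}.

\smallskip
{\it Step 3. Moving the centre.} Suppose that there are infinitely many centres of special free germs. Let $Y\subseteq X$ be a minimal closed set containing infinitely many of them. Then $Y$ is irreducible, and the centres $S\subsetneq Y$ are dense in $Y$. Fix a standard chart meeting $Y$, with coordinates $x$. If $Y\ne X$, fix also a nonzero polynomial $b_0$ vanishing on $Y$.

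Choose a smooth projective model of $k(T,x,\theta x,\dots,\theta^Nx)$ on which all these generators define morphisms to $\PP^1$. If $Y\ne X$, require the same of the $\theta^i\log b_0$, $1\le i\le N$. We may assume that a simple normal crossing divisor $\Theta$ contains the zeros and poles of $T$ and $b_0$, and that over the chart the set
$$\Sigma=\{T=0,\ x\in Y,\ \theta x=\dots=\theta^Nx=0\}$$
is a union of components of $\Theta$. By generic smoothness, there is a dense smooth open $Y^\circ\subset Y$ over which every stratum of $\Theta$ in $\Sigma$ is smooth.

Take a special free germ whose centre $S\subsetneq Y$ meets $Y^\circ$. It defines an arc in the model, with closed point in $\Sigma$ over $\xi\in Y^\circ(K)$. Any $v\in T_\xi Y$ lifts to a tangent vector to the stratum through this point. Extend the lift to a section, along the arc, of the tangent bundle logarithmic along $\Theta$. Let $z=0$ be a local component of $\{T=0\}$. Adding a multiple of $z\,\partial/\partial z$, we can make the section kill $dT/T$.

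Differentials relative to $k(T)$ commute with $\theta$. We have thus found a $K((t))$-linear form $\delta$ on the span of the $\theta^idx_a$ $(0\le i\le N)$ in $\Omega$, with
\begin{equation}\label{eq4}
\delta(dx)\equiv v,\qquad\delta(\theta^idx)\equiv0\quad(1\le i\le N)\qquad\text{modulo }tO .
\end{equation}
If $Y\ne X$, then also $\delta(\theta^id\log b_0)\in O$ for $0\le i\le N$.

\smallskip
{\it Step 4. The contradiction.} In each of three cases we choose $b$, a polynomial $g$ vanishing on $S$, and $v\in T_\xi Y$ with $dg(v)\ne0$. In the first two cases we put
$$\omega=dg-\frac{\ord g}{\ord b}\,g\,d\log b ,$$
which lies in $t^{\ord g}L$ by \eqref{eq2}.

If $Y\ne X$, take $b=b_0$. Suitable $g$ and $v$ exist because $S\ne Y$ and $\xi$ is a generic point of $S$. Here all $\delta(\theta^i\eta_a)$ lie in $O$. Take $e=1$.

If $Y=X$ and $S$ has codimension $\ge2$, take $b$ of least order $e$ in the ideal of $S$, and choose $g,v$ with $db(v)=0\ne dg(v)$. Then $g/b\in O$ and $\omega\in t^eL$. All $\delta(\theta^i\eta_a)$ lie in $t^{1-e}O$.

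If $Y=X$ and $S$ is a divisor, take $g=b$ to be its equation, $\omega=dg$ and $e=1$. By (ii) and \eqref{eq2}, $\omega\in tL$, and the $\eta_a$ can be chosen among the coordinate differentials.

In all three cases $\delta$ maps the right side of \eqref{eq3} into $tO$. By \eqref{eq4} and the Leibniz rule, it maps the left side to $c_0\,dg(v)$ modulo $tO$, which is a unit. This is absurd.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
Fix $\ell$ such that
\begin{equation}\label{eq5}
(n+1-s)(1-q^{-\ell})>n-s .
\end{equation}
The divisor $D=\sum_{i=0}^{\ell-1}(f^i)^*R$ has degree $(n+1-s)(q^\ell-1)$, and by (A2) Proposition \ref{gcd} applies to it. Let $\Xi_0$ be the union of the closed sets given by (A3) for the finitely many centres in Proposition \ref{germ}; they can be taken over $k$. Put $\Xi=\bigcup_{i=0}^{\ell-1}f^{-i}(\Xi_0)$, and define $\varepsilon_m$ from $D$ and $\Xi$.
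\end{setup}

\begin{claim}\label{cl}
For all large $j$, with $m=j+\ell$, almost every $w$ satisfies
$$\gamma_j(w)\ge w(x_m^*D)-2\varepsilon_m(w).$$
\end{claim}

\begin{proof}
Suppose that the inequality fails at a valuation $w$ to which \ref{taylor} and Lemma \ref{growth} apply. Write $\gamma=\gamma_j(w)$. Let $u\in k(x_m)$ be the equation of $D$ in a standard chart containing the centre of $x_m$. Then $\varepsilon_m(w)<w(u)$, so $\varepsilon_m(w)=w(u')+w(I(x_m))$, and
\begin{equation}\label{eq6}
w(u)>2w(u')+\gamma .
\end{equation}
By Hensel's lemma, $u(\tau)$ has exactly one zero $\tau_0$ in the disc $|\tau|<|u'|$. It is simple, lies in $K$, and $|\tau_0|=|u/u'|$. Expanding in $t=\tau-\tau_0$ embeds $F_m$ in $K((t))$. We show that this is a special free germ. Condition (a) is clear.

Let $y_b$ be as in Lemma \ref{growth}, and put $\omega_b=dy_b$. The $\partial^i\omega_b$ $(i\ge0)$ are linearly independent. Their span $\Omega'$ has codimension $\rho=N-p(l_0+1)$ in $\Omega$.

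Let $\delta$ be a derivation as in Lemma \ref{growth}. Then $g\mapsto\sum\delta(g^{(i)})\tau^i/i!$ is a derivation over $g\mapsto g(\tau)$, and it commutes with $\partial$. If $g(\tau)$ converges for $|\tau|<|u'|$, then by the lemma this series converges for $|\tau|<e^{-\gamma}|u'|$. By \eqref{eq6}, that disc contains $\tau_0$. Every element of $F_m$ is a quotient of two such $g$. So expansion at $\tau_0$ gives a linear form
$$\delta_*:\Omega\to K((t))$$
commuting with $\partial$. As $\delta$ varies, the $\delta_*\omega_b$ are arbitrary polynomials in $t$.

Moreover, $\delta_*(dg)\in O$ for all $g\in k(x_m)\cap O$. Indeed, write $g=g_1/g_2$ with $g_i$ polynomials in the coordinates, and let $e=\ord g_2$. The functions $g_i/u^e$ are analytic for $|\tau|<|u'|$, and $g_2/u^e$ does not vanish at $\tau_0$.

The derivations killing all $\partial^i\omega_b$ form a $K$-space of dimension $\rho$. They give $\rho$ horizontal linear forms on $\Omega/\Omega'$, independent over $K$ and hence over $K((t))$. Lift the dual basis to $\alpha_1,\dots,\alpha_\rho\in\Omega$. Then $\partial\alpha_a\in\Omega'$. Integrating by parts, we may change $\alpha_a$ by an element of $\Omega'$ so that $\partial\alpha_a=\sum_b\kappa_{ab}\omega_b$ with $\kappa_{ab}\in K((t))$. The series $(\delta_*\alpha_a)'=\sum_b\kappa_{ab}\,\delta_*\omega_b$ has no residue, whatever the polynomials $\delta_*\omega_b$ are. So $\kappa_{ab}\in O$, and then $\delta_*\alpha_a\in O$. This proves (b).

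Let $g\in k(x_m)\cap O$, and expand $dg$ in the basis just found. No $\partial^i\omega_b$ with $i\ge1$ occurs, since otherwise $dg^{(l)}$ would have order $>l$ for large $l$. So $dg=\sum A_a\alpha_a+\sum B_b\omega_b$. Applying first the $\delta_*$ which kill $\Omega'$, and then all $\delta_*$, we get $A_a\in O$ and $B_b\in O$. Also, the $\omega_b$ are forms regular at $x_j(\tau_0)$, which is not on $\Delta$. So they are $O$-combinations of the coordinate differentials of $x_m$. This proves (c).

The point $x_m(\tau_0)$ lies on $D$, so the centre $S$ is not $X$. If $S$ is a divisor, then $x_m(\tau_0)$ is a generic point of a component of $D$. The map $f^m$ is ramified there, so the equation of $S$ has order $\ge2$. By (A2), $f^j$ is \'etale at $x_j(\tau_0)$, so (ii) holds. Hence the germ is special, and $S$ is one of the centres in Proposition \ref{germ}.

For some $i<\ell$, the point $f^i(x_m(\tau_0))$ lies on $R$. Its $k$-Zariski closure is a component of $f^{-(m-i)}(S)$, and $m-i>j$. If $j$ is large, this component lies in $\Xi_0$. Thus $x_m(\tau_0)\in\Xi$, which gives $w(I(x_m))\ge w(\tau_0)=w(u)-w(u')$. This contradicts $\varepsilon_m(w)<w(u)$.
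\end{proof}

Integrating Claim \ref{cl} and using Lemma \ref{growth}, we obtain, for all large $j$,
$$(n-s)h_j\ \ge\ (n+1-s)(1-q^{-\ell})h_j-2\int\varepsilon_{j+\ell}\,d\mu .$$
Divide by $h_j=q^{-j}h_0$. By Proposition \ref{gcd} the last term becomes arbitrarily small along a subsequence, contrary to \eqref{eq5}. The proof of Theorem \ref{ThB} is complete.

\begin{setup}
{\bf Proofs of Theorem \ref{ThA} and Corollary \ref{CorA}.}
Let $V_i=(f^i)^*V$, and let $a_i$ be its largest multiplicity at a point. The pair $(X,V_i/a_i)$ is log canonical (cf.~\cite[Proposition 9.5.13]{La}). Since $V\ne\Delta$, Lemma \ref{mult} lets us fix $i$ with $K_X+V_i/a_i$ ample. Let $\pi:Y\to X$ be a log resolution which is an isomorphism outside $V_i$, and $B$ the reduced preimage of $V_i$. Then $K_Y+B-\pi^*(K_X+V_i/a_i)$ is effective, so $K_Y+B$ is big.

Let $A$ be ample on $Y$. Demailly's theorem \cite{De1}, in its logarithmic form (cf.~\cite{CDDR}), states that a simple normal crossing pair with $K_Y+B$ big has a nonzero logarithmic jet differential $P$ with values in $\OO(-A)$. Let $\kappa$ be its weight. If $\psi$ is an entire curve in $Y$, not contained in $B$, on which $P$ does not vanish identically, then
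\begin{equation}\label{eq7}
T_A(r,\psi)\le\kappa\,N^{(1)}(r,\psi,B)+O(\log(rT_A(r,\psi)))
\end{equation}
outside a set of finite measure. This is the usual consequence of Jensen's formula and the lemma on the logarithmic derivative, since $P(\psi)$ has poles of order $\le\kappa$, and only over $B$ (cf.~\cite[Theorem 3.1]{HVX}).

After clearing denominators, $P$ is a nonzero differential polynomial on $X$. Let $m_1$ and $d$ be the numbers given for it by Theorem \ref{ThB}, and put $m_0=i+m_1$. Let $m\ge m_0$, and let $\varphi$ be a transcendental entire curve lying in no hypersurface of degree $\le dq^m$. Then $f^{m-m_0}\circ\varphi$ lies in no hypersurface of degree $\le d$. Hence $\psi=f^{m-i}\circ\varphi$ does not solve $P=0$.

We have $T(r,\psi)=q^{m-i}T(r,\varphi)+O(1)$. If $\varphi$ is not contained in $f^{-m}(V)$, then \eqref{eq7} for the lift of $\psi$ to $Y$ gives
$$N^{(1)}(r,\varphi,f^{-m}(V))\ge c\,q^mT(r,\varphi)$$
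outside a set of finite measure, with $c>0$ depending only on $q,i,A,\kappa$. Zariski-dense curves are transcendental, so (2) follows. For (1), we may replace the curve by its composition with the exponential, which is transcendental and has the same Zariski closure. As it omits $f^{-m}(V)$, the last inequality cannot hold, so it lies in a hypersurface of degree $\le dq^m$. This proves Theorem \ref{ThA}.

The `if' part of Corollary \ref{CorA} is Theorem \ref{ThA}(1). Conversely, $f^{-1}(V)=V$ forces $V=\Delta$ by (A1), and $X\setminus\Delta=\C^n$ contains Zariski-dense entire curves.
\end{setup}

\end{document}
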